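\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{An FKG-inequality for spatial permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that increasing functions on the strong Bruhat order are positively correlated when the permutations of arbitrary points on a line are weighted by their total displacement. This answers the ``equally spaced points'' and ``middle gap'' questions of Johnson, Leader and Long. Among even convex potentials, only those affine in the distance have this property. We also show that, for uniform permutations, positive correlation survives up to an error $5(\ln n)/d$ if the order is generated only by transpositions of length at most $d$.
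\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $(X,\preceq)$ be a finite poset with a weight $\mu:X\to\R_{>0}$. For a non-empty $Y\subseteq X$ and a function $f:X\to\R$ put
\[
\mu(Y):=\sum_{x\in Y}\mu(x),\qquad Av_Y(f):=\frac1{\mu(Y)}\sum_{x\in Y}f(x)\mu(x).
\]
We say that $\mu$ has the \emph{FKG property} if $Av_X(f)\cdot Av_X(g)\le Av_X(fg)$ for all non-decreasing $f,g$. Equivalently, any two up-sets are positively correlated. Reversing the order does not affect this property.

\begin{Example}
On a chain every weight has the FKG property. This is Chebyshev's sum inequality. It follows from the identity, valid when $\sum_c\la_c=1$,
\begin{equation}\label{Eq.Chebyshev}
\sum_c\la_c\al_c\be_c-\Big(\sum_c\la_c\al_c\Big)\Big(\sum_c\la_c\be_c\Big)
=\frac12\sum_{c,c'}\la_c\la_{c'}(\al_c-\al_{c'})(\be_c-\be_{c'}).
\end{equation}
The property also holds for product weights on products of chains \cite{Harris}, and for log-supermodular weights on distributive lattices \cite{FKG}.
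\end{Example}

For $n\ge3$ the symmetric group $S_n$ with the strong Bruhat order is not a lattice, so these results do not apply to it directly. Johnson, Leader and Long obtained the following statement, in which $\inv(\si)$ is the number of inversions.

\begin{Theorem}[\cite{JLL}]\label{Thm.JLL}
The uniform weight on $S_n$, and more generally the Mallows weight $p^{\inv(\si)}$, has the FKG property for the strong Bruhat order.
\end{Theorem}

Their argument covers the weights under which the entries of the inversion table are independent.

\subsection{}
The standard models of statistical mechanics on $S_n$ have no such independence. Fix points $x_1\le\dots\le x_n$ in $\R$, a potential $V$, and $0<q\le1$. The \emph{spatial weight} is
\begin{equation}\label{Eq.Spatial}
\mu(\si)=q^{\sum_iV(x_i-x_{\si(i)})},
\end{equation}
see e.g.\ \cite{BR}, \cite{FM}. The basic case is $V(u)=|u|$, where the exponent is the total displacement of the points. The open problems of \cite{JLL} begin with the question:
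\begin{equation}\label{Eq.Question}
\text{Do the spatial weights have the FKG property?}
\end{equation}
Two instances of the basic case are singled out there. In the first the points are \emph{equally spaced}, $x_i=i$, so that the exponent is Spearman's footrule \cite{DG}. In the second there is a single \emph{middle gap}, and the exponent counts the points carried across it. We are not aware of an earlier answer in either instance.

We prove that for $V(u)=|u|$ the answer is yes, for all $n$, all positions of the points and all $0<q\le1$ (Corollary \ref{Cor.Spatial}). This follows from Theorem \ref{Thm.Main}, which also contains Theorem \ref{Thm.JLL}. For an even convex potential that is not affine in $|u|$ the answer is no (Proposition \ref{Prop.Converse}). Thus question \eqref{Eq.Question} is settled for all even convex potentials. A third instance raised in \cite{JLL}, the weighting by the number of fixed points, has a non-convex potential. We do not decide it.

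\subsection{}
The plan of the proof is taken from Kerner and N\'emethi \cite{KN}, who established an FKG-inequality for symmetric functions on the dominance order of compositions. They cut the poset into a chain of strata built from smaller posets of the same kind. They show by induction that the averages of a monotone function increase along this chain, and they conclude by Chebyshev's inequality. In probability this mechanism is related to association of conditionally increasing sequences \cite{BP}.

Our strata come from scanning the line from left to right. The resulting code of a permutation is a variant of the Motzkin path encodings of \cite{FZ}, \cite{Biane}, which were applied to total displacement in \cite{GP}. The entries of this code are dependent. The new ingredient that controls the dependence is the inequality \eqref{Eq.Star} for the weights of the strata.

\subsection{}
For the weak Bruhat order positive correlation fails badly: there are two up-sets of density about $1/2$ whose intersection has density $o(1)$ \cite{JLL}. The same paper interpolates between the weak and strong orders by allowing only transpositions of length at most $d$, and asks how the correlation depends on $d$. In \S\ref{Sec.Short} we show that it is asymptotically non-negative as soon as $d/\ln n\to\infty$. The range $2\le d=O(\ln n)$ remains open.

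\section{The poset $S_n$ and its strata}

\subsection{Rook placements}
Write $[a]=\{1,\dots,a\}$. A \emph{placement} on the rectangle $[a]\times[b]$ is a set $\pi$ of cells (``rooks'') with at most one in each row and each column. Put $r_\pi(i,j):=|\pi\cap([i]\times[j])|$. For two placements on the same rectangle define
\[
\pi\preceq\pi'\quad\Longleftrightarrow\quad r_\pi(i,j)\ge r_{\pi'}(i,j)\ \text{ for all } i\le a,\ j\le b .
\]
We identify $\si\in S_n$ with the placement $\{(i,\si(i))\}$ on $[n]\times[n]$. Then $\preceq$ is the strong Bruhat order \cite[Theorem 2.1.5]{BB}. It is generated by the relations $\si\prec\si\circ(i\ j)$, where $i<j$ and $\si(i)<\si(j)$.

A row or column without a rook is called \emph{free}. Let $u(\pi)=b-|\pi|$ and $v(\pi)=a-|\pi|$ be the numbers of free columns and free rows, and put $h(\pi):=\min(u(\pi),v(\pi))$. These three functions are non-decreasing for $\preceq$.

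\subsection{Staircases}
A \emph{staircase} is a sequence of rectangles $R_t=[a_t]\times[b_t]$, $t=0,\dots,2n$, with $(a_0,b_0)=(0,0)$ and $(a_{2n},b_{2n})=(n,n)$, in which each step adds one row or one column. Fix a staircase, and put $h_t(\si):=h(\si\cap R_t)$. A placement $\pi$ on $R_t$ defines the (possibly empty) stratum
\[
S(\pi):=\{\si\in S_n:\ \si\cap R_t=\pi\}.
\]
For $t=0$ the only stratum is $S_n$. For $t=2n$ the non-empty strata are single permutations.

Suppose step $t$ adds the row $a=a_t$. Let $\pi$ be a placement on $R_{t-1}$, with free columns $j_1<\dots<j_u$. It has $u+1$ extensions to $R_t$:
\[
\pi_c:=\pi\cup\{(a,j_c)\}\quad(1\le c\le u),\qquad \pi_{u+1}:=\pi .
\]
Hence $S(\pi)=\coprod_{c=1}^{u+1}S(\pi_c)$. We call $c$ the \emph{digit} of step $t$. For a step adding a column the definitions are transposed. In this way a placement on $R_t$ has digits $c_1,\dots,c_t$.

Everything below is symmetric under transposition, so we only write out the steps that add a row.

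\begin{Example}
If all the columns are added first, the first $n$ digits equal $1$. The remaining digits, decreased by $1$, form an inversion table of $\si$. If rows and columns are added alternately, then $h_{2i}(\si)=|\{k\le i:\ \si(k)>i\}|$.
\end{Example}

\subsection{}
The digits are compatible with the order and with inversions.

\begin{Lemma}\label{Lem.Digits}
(a) Let $\pi\preceq\pi'$ be placements on $R_{t-1}$, and let $\pi_c$, $\pi'_{c'}$ be extensions with $c\le c'$. Then $\pi_c\preceq\pi'_{c'}$.

(b) Every $\si\in S_n$ satisfies $\inv(\si)=\sum_{t=1}^{2n}(c_t-1)$.
\end{Lemma}

\begin{proof}
(a) Only the new row $a$ has to be checked. The number of free columns of $\pi$ in $[j]$ is $j-r_\pi(a-1,j)$. Therefore
\[
r_{\pi_c}(a,j)=r_\pi(a-1,j)+\one\big[c\le j-r_\pi(a-1,j)\big],
\]
and likewise for $\pi'_{c'}$. If $r_\pi(a-1,j)>r_{\pi'}(a-1,j)$, the required inequality holds whatever the two indicators are. If these numbers are equal, it follows from $c\le c'$.

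(b) An inversion is a pair of rooks $(i,j),(i',j')$ with $i<i'$ and $j>j'$. At the step adding row $i$, the number $c_t-1$ counts the free columns smaller than $\si(i)$. These correspond to the inversions with this $i$ for which column $j'$ was added before row $i$. Symmetrically, at the step adding column $j'$, it counts the inversions with this $j'$ for which row $i$ was added before column $j'$. So each inversion is counted exactly once.
\end{proof}

\section{The inequality for averages over $S_n$}

Call $\varphi:\Z_{\ge0}\to\R_{>0}$ \emph{admissible} if it is non-increasing and log-convex, that is,
\[
\frac{\varphi(1)}{\varphi(0)}\le\frac{\varphi(2)}{\varphi(1)}\le\frac{\varphi(3)}{\varphi(2)}\le\dots\le1 .
\]

\begin{Theorem}\label{Thm.Main}
Fix a staircase, a number $p>0$ and admissible functions $\varphi_1,\dots,\varphi_{2n}$. Give $S_n$ the weight
\[
\mu(\si)=p^{\inv(\si)}\prod_{t=1}^{2n}\varphi_t\big(h_t(\si)\big).
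\]
Let $f,g:S_n\to\R$ be non-decreasing for the strong Bruhat order.

(a) If $\pi\preceq\pi'$ are placements on $R_t$ with non-empty strata, then $Av_{S(\pi)}(f)\le Av_{S(\pi')}(f)$.

(b) Every non-empty stratum $S$ satisfies $Av_S(f)\cdot Av_S(g)\le Av_S(fg)$. In particular, $\mu$ has the FKG property.
\end{Theorem}

\begin{Example}
1. The case $\varphi_t\equiv1$ is Theorem \ref{Thm.JLL}.

2. The functions $\varphi_t$ cannot be allowed to increase. Take $n=3$, $p=1$, and a staircase through $[1]^2$ and $[2]^2$. Put $\varphi_t(h)=w^h$ at these two rectangles and $\varphi_t\equiv1$ at the others. The permutations $123,213,132,231,312,321$ get the weights $1,w,w,w^2,w^2,w^2$. For the up-sets $\{\si(1)=3\}$ and $\{\si(3)=1\}$ the inequality reads $4w^4\le w^2(1+2w+3w^2)$. It fails for $w>1+\sqrt2$.
\end{Example}

\begin{proof}[Proof of Theorem \ref{Thm.Main}]
{\bf Step 1.} We compute the weights of the strata. Put $[u]_p:=1+p+\dots+p^{u-1}$, with $[0]_p=0$, and let
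\[
D_t:=\{(u,v)\in\Z_{\ge0}^2:\ v-u=a_t-b_t\}.
\]
Define functions $Y_t,W_t$ on $D_t$ by descending recursion. Start from $Y_{2n}(u,u)=\one[u=0]$, and put
\[
W_t(u,v):=\varphi_t(\min(u,v))\,Y_t(u,v).
\]
If step $t$ adds a row, put
\begin{equation}\label{Eq.Recursion}
Y_{t-1}(u,v):=p^u\,W_t(u,v+1)+[u]_p\,W_t(u-1,v),
\end{equation}
where the last term is absent for $u=0$. If step $t$ adds a column, exchange the roles of $u$ and $v$.

For a placement $\pi$ on $R_t$ with digits $c_1,\dots,c_t$ let $m(\pi):=\prod_{s\le t}p^{c_s-1}\varphi_s(h(\pi\cap R_s))$. Then
\[
\mu(S(\pi))=m(\pi)\cdot Y_t\big(u(\pi),v(\pi)\big).
\]
For $t=2n$ this is Lemma \ref{Lem.Digits}(b). The passage from $t$ to $t-1$ is \eqref{Eq.Recursion}. Indeed, if $\pi$ has the parameters $(u,v)$, then $\pi_1,\dots,\pi_u$ have the parameters $(u-1,v)$, while $\pi_{u+1}$ has $(u,v+1)$.

Now let $\pi$ be a placement on $R_{t-1}$ with $S(\pi)\ne\varnothing$, and put $\la_\pi(c):=\mu(S(\pi_c))/\mu(S(\pi))$. This is a probability distribution on $\{1,\dots,u+1\}$, and
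\begin{equation}\label{Eq.Lambda}
\la_\pi(c)=p^{c-1}e_t(u)\quad\text{for }1\le c\le u,\qquad\text{where }\ e_t(u):=\frac{W_t(u-1,v)}{Y_{t-1}(u,v)} .
\end{equation}
Here $v$ is determined by $(u,v)\in D_{t-1}$.

\medskip
{\bf Step 2.} We prove that
\begin{equation}\label{Eq.Key}
e_t(u)\ge e_t(u')\qquad\text{for }1\le u\le u',
\end{equation}
whenever both denominators are non-zero.

Replace the initial condition by $Y_{2n}(u,u)=\varepsilon^u$, with $0<\varepsilon\le1$. All values of $Y_t$ and $W_t$ become positive. They are polynomials in $\varepsilon$ and tend to the original values as $\varepsilon\to0$. So it suffices to prove \eqref{Eq.Key} for $\varepsilon>0$.

For a positive function $X$ on $D_t$ consider the condition
\begin{equation}\label{Eq.Star}
\frac{X(u,v)}{X(u-1,v-1)}\ \le\ 1+p\,\frac{X(u+1,v+1)}{X(u,v)}\qquad\text{for all }(u,v)\in D_t\text{ with }u,v\ge1 .
\end{equation}
It holds for $Y_{2n}$, because $\varepsilon\le1+p\varepsilon$. We show that it propagates through the recursion.

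Suppose $Y_t$ satisfies \eqref{Eq.Star}, and write this inequality as $\rho\le1+p\rho'$. Passing to $W_t$ multiplies $\rho$ and $\rho'$ by two consecutive ratios $w\le w'\le1$ of $\varphi_t$. Since $w\rho\le w+pw\rho'\le1+pw'\rho'$, the function $W_t$ satisfies \eqref{Eq.Star} too.

Let step $t$ add a row, and put $k=a_{t-1}-b_{t-1}$. Abbreviate
\[
y_u:=Y_{t-1}(u,u+k),\qquad z_u:=W_t(u,u+k+1),\qquad \rho_u:=z_u/z_{u-1}.
\]
Then $y_u=p^uz_u+[u]_pz_{u-1}$. We know that $\rho_u\le1+p\rho_{u+1}$ whenever $u\ge1$ and $u+k\ge0$. For such $u$ we have $1/e_t(u)=y_u/z_{u-1}=[u]_p+p^u\rho_u$, and hence
\[
\frac1{e_t(u+1)}-\frac1{e_t(u)}=p^u\big(1+p\rho_{u+1}-\rho_u\big)\ge0 .
\]
This gives \eqref{Eq.Key} at step $t$. The same inequality can be rewritten as
\begin{equation}\label{Eq.Lower}
\rho_u\le y_{u+1}/y_u .
\end{equation}
Next let $u\ge1$ and $u+k\ge1$. If $u\ge2$, then $(1+p\rho_u)z_{u-2}\ge\rho_{u-1}z_{u-2}=z_{u-1}$. Therefore
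\begin{align*}
(1+p\rho_u)\,y_{u-1}&=p^{u-1}z_{u-1}+p^uz_u+[u-1]_p(1+p\rho_u)z_{u-2}\\
&\ge p^{u-1}z_{u-1}+p^uz_u+[u-1]_p\,z_{u-1}=y_u .
\end{align*}
For $u=1$ the terms with $[u-1]_p$ are absent, and the conclusion is the same. Together with \eqref{Eq.Lower} this yields
\[
\frac{y_u}{y_{u-1}}\le1+p\rho_u\le1+p\,\frac{y_{u+1}}{y_u}.
\]
This is \eqref{Eq.Star} for $Y_{t-1}$. The condition \eqref{Eq.Star} is symmetric in $u$ and $v$, so the same computation applies to a step adding a column. Descending induction proves \eqref{Eq.Key} for all $t$.

\medskip
{\bf Step 3.} We prove (a) by descending induction on $t$. For $t=2n$ it says that $f$ is non-decreasing.

Assume (a) for $R_t$. Let $\pi\preceq\pi'$ be placements on $R_{t-1}$ with non-empty strata. Their numbers of free columns satisfy $u\le u'$. For $1\le l\le u$, equations \eqref{Eq.Lambda} and \eqref{Eq.Key} give
\[
\sum_{c\le l}\la_{\pi'}(c)=[l]_p\,e_t(u')\ \le\ [l]_p\,e_t(u)=\sum_{c\le l}\la_\pi(c).
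\]
For $l>u$ the last sum equals $1$, so the inequality between the two sums holds for every $l$. Evaluating the two quantile functions at one uniform random variable, we get random digits $C\le C'$ with the laws $\la_\pi$ and $\la_{\pi'}$. Almost surely the strata of $\pi_C$ and $\pi'_{C'}$ are non-empty, and $\pi_C\preceq\pi'_{C'}$ by Lemma \ref{Lem.Digits}(a). The inductive assumption now gives
\[
Av_{S(\pi)}(f)=\mathbb E\big[Av_{S(\pi_C)}(f)\big]\le\mathbb E\big[Av_{S(\pi'_{C'})}(f)\big]=Av_{S(\pi')}(f).
\]

\medskip
{\bf Step 4.} We prove (b), again by descending induction. For a single permutation it is an equality.

Let $\pi$ be a placement on $R_{t-1}$ with $S(\pi)\neq\varnothing$. For the digits $c$ with $\la_\pi(c)>0$ put $\al_c:=Av_{S(\pi_c)}(f)$ and $\be_c:=Av_{S(\pi_c)}(g)$. Lemma \ref{Lem.Digits}(a), applied with $\pi'=\pi$, gives $\pi_1\preceq\pi_2\preceq\cdots$. So both sequences are non-decreasing, by Step 3. Use the inductive assumption and then \eqref{Eq.Chebyshev}:
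\begin{multline*}
Av_{S(\pi)}(fg)=\sum_c\la_\pi(c)\,Av_{S(\pi_c)}(fg)\ \ge\ \sum_c\la_\pi(c)\,\al_c\be_c\\
\ge\Big(\sum_c\la_\pi(c)\al_c\Big)\Big(\sum_c\la_\pi(c)\be_c\Big)=Av_{S(\pi)}(f)\cdot Av_{S(\pi)}(g).
\end{multline*}
The stratum of the empty placement on $R_0$ is $S_n$, so $\mu$ has the FKG property.
\end{proof}

\section{An application to spatial permutations}

\subsection{Total displacement}
We allow the initial and the final positions of the points to differ.

\begin{Corollary}\label{Cor.Spatial}
Let $x_1\le\dots\le x_n$ and $y_1\le\dots\le y_n$ be real numbers, $0<q\le1$ and $p>0$. Then the weight
\[
\mu(\si)=p^{\inv(\si)}\,q^{\sum_i|x_i-y_{\si(i)}|}
\]
has the FKG property for the strong Bruhat order.
\end{Corollary}

\begin{proof}
Merge the two lists into one list $\xi_1\le\dots\le\xi_{2n}$, keeping the order within each of them. Define a staircase by adding row $i$ when $x_i$ is met, and column $j$ when $y_j$ is met.

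The distance $|x_i-y_{\si(i)}|$ is the sum of the gaps $\xi_{t+1}-\xi_t$ over those $t$ for which exactly one of $x_i,y_{\si(i)}$ is among the first $t$ entries. For fixed $t$, such indices $i$ correspond to the free rows and the free columns of $\si\cap R_t$. Their number is $2h_t(\si)+|a_t-b_t|$. Thus
\[
\sum_i|x_i-y_{\si(i)}|=\text{const}+2\sum_{t=1}^{2n-1}(\xi_{t+1}-\xi_t)\,h_t(\si).
\]
Theorem \ref{Thm.Main} applies with $\varphi_t(h)=q^{2(\xi_{t+1}-\xi_t)h}$ for $t<2n$ and $\varphi_{2n}\equiv1$.
\end{proof}

\begin{Example}
Take $p=1$ and $y_i=x_i$.

1. For $x_i=i$ we get the FKG property of the weight $q^{\sum_i|\si(i)-i|}$. This is the case of equally spaced points in \cite{JLL}.

2. Let $x_i=0$ for $i\le k$ and $x_i=\frac12$ for $i>k$. The weight becomes $q^{|\{i\le k:\ \si(i)>k\}|}$. For $k=\lfloor n/2\rfloor$ this is the case of the middle gap.
\end{Example}

As a consequence, the model depends monotonically on its parameters.

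\begin{Corollary}
Let $\mu$ and $\mu'$ be the weights of Corollary \ref{Cor.Spatial} for the data $(x,x,q,p)$ and $(x',x',q',p')$. Suppose $q'\le q$, $p'\le p$, and $x'_{i+1}-x'_i\ge x_{i+1}-x_i$ for all $i$. Then the $\mu'$-average of any non-decreasing function is at most its $\mu$-average.
\end{Corollary}

\begin{proof}
We have $\sum_i|x_i-x_{\si(i)}|=2\sum_{i<n}(x_{i+1}-x_i)\big(i-r_\si(i,i)\big)$. The functions $\inv(\si)$ and $i-r_\si(i,i)$ are non-decreasing, so $\mu'/\mu$ is non-increasing. Apply the FKG property of $\mu$ to the given function and to $-\mu'/\mu$.
\end{proof}

For instance, the number of inversions and the largest displacement $\max_i|\si(i)-i|$ are both non-decreasing functions. Hence they are positively correlated in the footrule model, and each of them is stochastically increasing in $q$.

\subsection{Other potentials}

\begin{Proposition}\label{Prop.Converse}
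Let $V:\R\to\R$ be even and convex. The weight \eqref{Eq.Spatial} has the FKG property for all $n$, all $x_1\le\dots\le x_n$ and all $0<q\le1$ if and only if $V(u)=V(0)+c|u|$ for some $c\ge0$.
\end{Proposition}

\begin{proof}
Sufficiency is Corollary \ref{Cor.Spatial}. For necessity we may assume $V(0)=0$. Then $V$ is non-decreasing on $[0,\infty)$, and
\[
\delta:=V(a+b)-V(a)-V(b)\ge0\qquad\text{for all }a,b>0.
\]
If $\delta$ always vanishes, then $V$ is linear on $[0,\infty)$. Otherwise fix $a,b$ with $\delta>0$ and take the three points $0,a,a+b$. Put $A=q^{2V(a)}$ and $B=q^{2V(b)}$. The permutations $123,213,132,231,312,321$ have the weights
\[
1,\quad A,\quad B,\quad ABq^\delta,\quad ABq^\delta,\quad ABq^{2\delta}.
\]
The covariance of the indicators of the down-sets $\{\si(1)=1\}$ and $\{\si(3)=3\}$ equals
\[
\frac{\mu(S_3)-(1+A)(1+B)}{\mu(S_3)^2}=\frac{AB\,(2q^\delta+q^{2\delta}-1)}{\mu(S_3)^2}.
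\]
It is negative when $q^\delta<\sqrt2-1$.
\end{proof}

\begin{Remark}
The last computation does not use convexity. For any even potential, the FKG property for all points and all $q$ forces $V-V(0)$ to be subadditive on $[0,\infty)$. The potential $V(u)=\one[u\ne0]$, which on distinct points weights a permutation by its number of fixed points, passes this test. It is not covered by Theorem \ref{Thm.Main}.
\end{Remark}

\section{An application of the method to short transpositions}\label{Sec.Short}

In this section $S_n$ carries the uniform probability measure. Call $f:S_n\to\R$ \emph{$d$-increasing} if
\[
f(\si)\le f(\si\circ(i\ j))\qquad\text{whenever }\ i<j\le i+d\ \text{ and }\ \si(i)<\si(j).
\]
The case $d=1$ corresponds to the weak Bruhat order, and $d\ge n-1$ to the strong one.

\begin{Theorem}\label{Thm.Short}
Let $n\ge2$ and $1\le d\le n$. If $f,g:S_n\to[0,1]$ are $d$-increasing, then
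\[
Av_{S_n}(fg)\ \ge\ Av_{S_n}(f)\cdot Av_{S_n}(g)-\frac{5\ln n}{d}.
\]
\end{Theorem}

\begin{proof}
We always have $\Cov(f,g)\ge-\frac14$. So we may assume that $K:=\lfloor d/(8\ln n)\rfloor\ge1$. Then $\frac{d}{16\ln n}\le K\le n$, and $m:=\lfloor n/K\rfloor\ge\frac n{2K}$.

\medskip
{\bf Step 1.} We find an interval of values whose relative order hardly matters. Choose disjoint intervals $I_1,\dots,I_K\subseteq[n]$, each of size $m$. Let $\tau_k$ be the order in which the values from $I_k$ appear in the word $\si(1),\dots,\si(n)$.

The variables $\tau_1,\dots,\tau_K$ are independent. Hence the functions $\mathbb E[f\,|\,\tau_k]-\mathbb Ef$ are projections of $f-\mathbb Ef$ to pairwise orthogonal subspaces, and
\[
\sum_k\Var\mathbb E[f\,|\,\tau_k]\le\Var f\le\tfrac14 .
\]
The same holds for $g$. So there is a $k$ for which the two variances add up to at most $\frac1{2K}$. Write $I=I_k$ and $\tau=\tau_k$. Then
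\begin{equation}\label{Eq.Window}
\Cov\big(\mathbb E[f\,|\,\tau],\mathbb E[g\,|\,\tau]\big)\ge-\frac1{4K}\ge-\frac{4\ln n}d .
\end{equation}
Call $\si$ \emph{bad} if some $d$ consecutive positions carry no value from $I$. The probability of this is
\[
\eta\le n(1-m/n)^d\le ne^{-d/(2K)}\le n^{-3}.
\]

\medskip
{\bf Step 2.} We stratify from the outside towards $I$. List the values outside $I$ as $\nu_1,\dots,\nu_{n-m}$: first those above $I$ in decreasing order, then those below $I$ in increasing order. Let $P_s$ be the set of positions not occupied by $\nu_1,\dots,\nu_{s-1}$. Let $c_s\in[n-s+1]$ be the rank of the position of $\nu_s$ in $P_s$, counted from the right if $\nu_s$ is above $I$ and from the left otherwise. The map $\si\mapsto(\tau,c_1,\dots,c_{n-m})$ is a bijection onto a product set.

Increase $c_s$ by one, keeping the other coordinates. This exchanges $\nu_s$ with the value at the neighbouring position of $P_s$. If $\nu_s$ is above $I$, it is the largest value on $P_s$ and moves left. Otherwise it is the smallest value on $P_s$ and moves right. In both cases $\si$ is replaced by $\si\circ(i\ j)$ with $i<j$ and $\si(i)<\si(j)$.

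No value from $I$ stands strictly between the positions $i$ and $j$. So if $\si$ is not bad, then $j-i\le d$, and neither $f$ nor $g$ decreases.

\medskip
{\bf Step 3.} Let $X$ be a stratum on which $\tau,c_1,\dots,c_{s-1}$ are fixed. It splits into at most $n$ parts $X_c=X\cap\{c_s=c\}$ of equal size. Put $\al_c=Av_{X_c}(f)$ and $\be_c=Av_{X_c}(g)$. Let $\eta(X)$ and $\eta(X_c)$ be the proportions of bad permutations in these sets.

By Step 2, $\al_{c+1}-\al_c\ge-\eta(X_c)$. Hence $\al_{c'}-\al_c\ge-n\,\eta(X)$ for all $c<c'$, and the same holds for $\be$. All these differences lie in $[-1,1]$, so
\[
(\al_{c'}-\al_c)(\be_{c'}-\be_c)\ge-n\,\eta(X).
\]
By \eqref{Eq.Chebyshev}, the covariance of $\al_c$ and $\be_c$ for a uniform $c$ is at least $-\frac n2\eta(X)$. Its average over the strata $X$ is therefore at least $-\frac n2\eta$.

By the law of total covariance, $\Cov(f,g)$ is the left side of \eqref{Eq.Window} plus the sum of these averages over $s=1,\dots,n-m$. Consequently
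\[
\Cov(f,g)\ge-\frac{4\ln n}d-\frac{n^2\eta}2\ge-\frac{4\ln n}d-\frac1{2n}\ge-\frac{5\ln n}d .\qedhere
\]
\end{proof}

\begin{Example}
Suppose $d/\ln n\to\infty$. Then any two subsets of $S_n$ of density $\frac12$ with $d$-increasing indicators intersect in density at least $\frac14-o(1)$. For $d=1$ this density can be $o(1)$, by \cite{JLL}.
\end{Example}

\begin{thebibliography}{FKG}

\bibitem[BP]{BP} R.~E.~Barlow, F.~Proschan, \emph{Statistical theory of reliability and life testing}, Holt, Rinehart and Winston, 1975.

\bibitem[Bi]{Biane} P.~Biane, \emph{Permutations suivant le type d'exc\'edance et le nombre d'inversions et interpr\'etation combinatoire d'une fraction continue de Heine}, European J. Combin. 14 (1993), 277--284.

\bibitem[BR]{BR} M.~Biskup, T.~Richthammer, \emph{Gibbs measures on permutations over one-dimensional discrete point sets}, Ann. Appl. Probab. 25 (2015), 898--929.

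\bibitem[BB]{BB} A.~Bj\"orner, F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[DG]{DG} P.~Diaconis, R.~L.~Graham, \emph{Spearman's footrule as a measure of disarray}, J. Roy. Statist. Soc. Ser. B 39 (1977), 262--268.

\bibitem[FZ]{FZ} D.~Foata, D.~Zeilberger, \emph{Denert's permutation statistic is indeed Euler--Mahonian}, Stud. Appl. Math. 83 (1990), 31--59.

\bibitem[FKG]{FKG} C.~M.~Fortuin, P.~W.~Kasteleyn, J.~Ginibre, \emph{Correlation inequalities on some partially ordered sets}, Comm. Math. Phys. 22 (1971), 89--103.

\bibitem[FM]{FM} Y.~V.~Fyodorov, S.~Muirhead, \emph{The band structure of a model of spatial random permutation}, Probab. Theory Related Fields 179 (2021), 543--587.

\bibitem[GP]{GP} M.~Guay-Paquet, T.~K.~Petersen, \emph{The generating function for total displacement}, Electron. J. Combin. 21 (2014), no.~3, P3.37.

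\bibitem[Ha]{Harris} T.~E.~Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. 56 (1960), 13--20.

\bibitem[JLL]{JLL} J.~R.~Johnson, I.~Leader, E.~Long, \emph{Correlation for permutations}, J. Combin. Theory Ser. A 174 (2020), 105260.

\bibitem[KN]{KN} D.~Kerner, A.~N\'emethi, \emph{A generalized FKG-inequality for compositions}, J. Combin. Theory Ser. A 146 (2017), 184--200.

\end{thebibliography}
\end{document}
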